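\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mixing from the Casimir equation]
{Mixing with partial Sobolev norms and the Casimir equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~J.~Wang's effective order-two mixing theorem for semisimple groups, which bounds matrix coefficients by Sobolev norms taken along unstable and weak stable subgroups only. We obtain the same decay rate, including the better-than-tempered range, under weaker assumptions: neutral derivatives are not needed, and the Sobolev order on both vectors equals the decay exponent.

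The Casimir element gives an ordinary differential equation for a matrix coefficient. Its forcing term differentiates one vector only in the unstable direction and the other only in the stable direction. One scalar estimate turns this equation into a Hardy inequality for $SL(2,\RR)$ and $SL(2,\CC)$, and the theorem is a product of such inequalities. Fractional solvability and mixing of all orders follow as applications.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The classical bounds for matrix coefficients of a semisimple group measure the regularity of vectors along a maximal compact subgroup. Such norms grow exponentially under a diagonal flow, which is inconvenient in dynamical applications. Wang \cite{W} recently gave an estimate that asks for derivatives of one vector along the unstable subgroup and of the other along the weak stable subgroup, with explicit rate and explicit Sobolev orders. This estimate is the principal result of \cite{W}, and it is derived there from a solvability theory for fractional cohomological equations.

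In this paper we prove it directly, in a stronger form. The proof occupies Sections \ref{sec:hardy} and \ref{sec:two} and uses no result of \cite{W}.

\subsection{Setting}
Throughout, $G$ is a connected semisimple Lie group with finite center and without compact factors, $A$ is a connected maximal split torus, and $A^+$ is a closed Weyl chamber. We fix a non-zero unitary representation $(\pi,\mathcal H)$ with a \emph{strong spectral gap}: no simple factor of $G$ has almost invariant vectors. The unstable and stable subgroups of $a\in A$ are denoted by $H_{+,a}$ and $H_{-,a}$. For a Lie subgroup $P$, we write $\norm{\cdot}_{P,s}$ for the Sobolev norm of order $s$ of $\pi|_P$.

\subsection{Main results}
\subsubsection{Effective order-two decay}
Let $\cS$ be a maximal strongly orthogonal system of roots. Let $\gamma_\theta$ be the decay exponent of $\pi$ on the rank-one subgroup attached to $\theta$, and let $a^+\in A^+$ be the Weyl conjugate of $a$ (see Section \ref{sec:not}). For small $\epsilon>0$ put
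\[
\eta(a)=\sum_{\theta\in\cS}(\gamma_\theta-\epsilon)\log\theta(a^+),
\qquad p=\sum_{\theta\in\cS}(\gamma_\theta-\epsilon).
\]

\begin{theorem}\label{th:intro}
For all $a\in A$ and $m\ge0$, and all vectors for which the right-hand sides are finite,
\begin{align*}
|\langle\pi(a^m)\psi,\xi\rangle|&\le C_\epsilon e^{-m\eta(a)}\norm{\psi}_{H_{+,a},p}\norm{\xi}_{H_{-,a},p},\\
|\langle\pi(a^{-m})\psi,\xi\rangle|&\le C_\epsilon e^{-m\eta(a)}\norm{\psi}_{H_{-,a},p}\norm{\xi}_{H_{+,a},p}.
\end{align*}
\end{theorem}
Theorem \ref{th:main} is the detailed version.

\begin{remark}
\emph{Decay rate.} The rate is that of \cite[Theorems 1.1 and 6.1]{W}. It exceeds the tempered rate whenever the exponents $\gamma_\theta$ do.

\emph{Regularity.} In \cite{W} the vector $\xi$ is also differentiated in neutral directions, and a root contributes $\gamma_\theta+2+\epsilon$ (real case) or $1+\epsilon$ (complex case) to its Sobolev order. Here it contributes $\gamma_\theta-\epsilon$. Thus Theorem \ref{th:intro} implies \cite[Theorem 1.1]{W}. The precise form, \cite[Theorem 6.1]{W}, is Corollary \ref{cor:wang} below.
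\end{remark}

\subsubsection{Applications}
In Section \ref{sec:frac} we solve Wang's fractional equations of Type~$II$ with partial Sobolev bounds. In Section \ref{sec:higher} we recover her rates of mixing of all orders, in rank one and in higher rank. Neither section is needed for Theorem \ref{th:intro}.

\subsection{The mechanism: a Hardy inequality}
Let $U,V$ be the standard nilpotent generators in a unitary representation of $SL(2,\RR)$ with decay exponent $\gamma$. We show that
\[
|V|^{-r}|U|^{-r}\quad\text{is bounded for }0\le r<\gamma,
\]
and we prove the analogue for $SL(2,\CC)$ at the same time (Theorem \ref{th:hardy}). A diagonal element rescales $|U|$, so this is already a decay estimate. Since it concerns a bounded operator, it can be multiplied over commuting subgroups.

\subsection{Background and comparison with previous results}
\subsubsection{History}
\emph{Order two}: Bounds for $K$-finite vectors are treated in \cite{CHH,HT}, and bounds for smooth vectors in \cite{KS}. Spectral projections of unipotent subgroups are a tool of Howe's (see \cite{HT}). Strongly orthogonal systems were used by Oh \cite{Oh} to obtain optimal uniform rates. The formulation with partial Sobolev norms, and the idea of reading decay from the homogeneity of $|U|^r$, are taken from \cite{W}.

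\emph{Higher order}: Quantitative mixing of all orders on homogeneous spaces is due to Bj\"orklund, Einsiedler and Gorodnik \cite{BEG}. The rates in Section \ref{sec:higher}, and the two-block argument that gives them, are Wang's.

\emph{Hardy inequalities}: For the oscillator representation on $L^2(\RR^d)$, Theorem \ref{th:hardy} is the classical Hardy--Pitt inequality \cite{Be}, without its sharp constant. For lowest weight representations it corresponds to Pitt's inequality for the Hankel transform; see \cite[Theorem 2.1]{GIT}.

\subsubsection{What is new}
Our contributions are the proof, the reduced regularity in Theorem \ref{th:intro}, and the derivation of the Hardy inequality in an arbitrary representation from its decay exponent alone.

\subsection{Comparison with previous methods}
\emph{Wang's method}. The argument of \cite{W} starts from geodesic decay in full Sobolev norms. For $SL(2,\RR)$ this is obtained, series by series, from the Flaminio--Forni theory \cite{FF}; for $SL(2,\CC)$ it comes from $K$-finite bounds. The decay is transferred to the horocycle flow, and a Tauberian argument in a Fourier model converts it into fractional solvability. A smoothing lemma then removes the unstable derivatives of $\xi$, and an induction over the factors solves a family of product equations. We need none of these steps, because the unwanted derivatives never enter our estimates.

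\emph{The Casimir method}. Studying matrix coefficients through differential equations coming from the center of the enveloping algebra is classical \cite[Chapter 4]{Wal}. Ratner \cite{Ra} obtained mixing rates in this way, working with $K$-eigenvectors. The closest antecedent of our argument is Burger's method for horocycle averages \cite{Bu}, in the form given by Edwards \cite{Ed}. He too takes a decay rate of matrix coefficients as input, in place of a description of the unitary dual. The additional point here is that the solution of the equation can be estimated uniformly in the Casimir eigenvalue, and without derivatives in the initial data. This is what keeps the norms partial.

\subsection{Proof strategy}
In an irreducible representation $\rho$ of $SL(2,\RR)$, the function $c(t)=\langle\rho(a_t)\psi,\xi\rangle$ satisfies
\[
P(d/dt)\,c=4^ne^{-2nt}\langle\rho(a_t)U^n\psi,V^n\xi\rangle
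\]
for a monic polynomial $P$ of degree $2n$. The definition of $\gamma$ says that $c$ decays, with an unknown constant. This excludes the slowly decaying solutions of the homogeneous equation, and the equation then supplies the constant (Lemmas \ref{le:ode} and \ref{le:cas}). Rescaling and a dyadic sum give the Hardy inequality.

\section{Notations and preparative steps}\label{sec:not}

Constants $C$ may change from line to line. They never depend on the vectors or on the group elements.

\subsection{Lie preliminaries}
For $k=\RR$ or $\CC$ we use the elements
\[
X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
of $\mathfrak{sl}(2,k)$, and we put $a_t=\exp(tX)$. We regard $\mathfrak{sl}(2,\CC)$ as a real Lie algebra and write $Y'$ for the matrix $\sqrt{-1}\,Y$. The letter $\ii$ is kept for the scalar acting on Hilbert spaces.

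As in \cite{Oh,W}, each positive non-multipliable root $\theta$ comes with a connected subgroup $H_\theta$ whose Lie algebra is a copy of $\mathfrak{sl}(2,k_\theta)$, $k_\theta\in\{\RR,\CC\}$, with generators $X_\theta,U_\theta,V_\theta$. A set $\cS$ of such roots is \emph{strongly orthogonal} if no sum or difference of two distinct members is a non-multipliable root. We use two properties of this set-up:
\begin{itemize}
\item $\Ad(a)$, $a\in A$, acts by $\theta(a)$ on $k_\theta U_\theta$ and by $\theta(a)^{-1}$ on $k_\theta V_\theta$;
\item the groups $H_\theta$, $\theta\in\cS$, commute with one another.
\end{itemize}
Let $u(\cS)$, $u^-(\cS)$ and $S(\cS)$ be the connected subgroups with Lie algebras
\[
\bigoplus_{\theta\in\cS}k_\theta U_\theta,\qquad
\bigoplus_{\theta\in\cS}k_\theta V_\theta,\qquad
\bigoplus_{\theta\in\cS}(k_\theta X_\theta+k_\theta V_\theta).
\]
The first two are abelian, and $u^-(\cS)\subset S(\cS)$.\footnote{The displayed definition of $S(\cS)$ in \cite[\S2.3.2]{W} has upper triangular matrices. This is a misprint: the group is described there as weak stable, and the proofs use $X_\theta$ and $V_\theta$.}

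The system $\cS$ is \emph{maximal} if each simple root has the largest possible coefficient in $\sum_{\theta\in\cS}\theta$. These coefficients are then at least $1$, so for some $c>0$
\begin{equation}\label{eq:proper}
\prod_{\theta\in\cS}\theta(a^+)\ge e^{c\norm{\log a}},\qquad a\in A.
\end{equation}

\subsection{Basic numbers}
Let $\rho$ be a unitary representation of a connected group with Lie algebra $\mathfrak{sl}(2,k)$. Its \emph{decay exponent} $\gamma$ is the supremum of those $r$ for which $\langle\rho(a_t)\psi,\psi\rangle=O_\psi(e^{-2r|t|})$ for every smooth vector $\psi$. By polarization,
\begin{equation}\label{eq:qual}
\sup_{t\ge0}e^{2rt}|\langle\rho(a_t)\psi,\xi\rangle|<\infty
\qquad\text{for $r<\gamma$ and smooth $\psi,\xi$.}
\end{equation}
Let $\gamma_\theta$ be the decay exponent of $\pi|_{H_\theta}$. The strong spectral gap serves only to make these numbers positive (see \cite{CHH,KS}). For $0<\epsilon<\min_\theta\gamma_\theta$, the quantities that appear in \cite{W} are
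\[
\eta_\epsilon(\cS,a)=\prod_{\theta\in\cS}\theta(a^+)^{-(\gamma_\theta-\epsilon)},\qquad
p_\epsilon(\cS)=\sum_{\theta\in\cS}(\gamma_\theta-\epsilon),\qquad
\zeta_\epsilon(\cS)=\sum_{\theta\in\cS}\zeta_{\theta,\epsilon},
\]
where $\zeta_{\theta,\epsilon}=\gamma_\theta+2+\epsilon$ if $k_\theta=\RR$, and $\zeta_{\theta,\epsilon}=1+\epsilon$ if $k_\theta=\CC$.

\section{Preliminaries on unitary representation theory}\label{sec:prelim}

\subsection{Sobolev norms}
For a Lie subgroup $P$, let $\Delta_P=-\sum Y_j^2$, where $(Y_j)$ is a basis of $\Lie(P)$. Set $\norm{\xi}_{P,s}=\norm{(I+\Delta_P)^{s/2}\xi}$. Then
\begin{equation}\label{eq:mono}
\norm{\xi}_{P_1,s_1}\le C\norm{\xi}_{P,s}\qquad\text{if $P_1\subset P$ and $0\le s_1\le s$.}
\end{equation}
For even integer orders this is the elliptic estimate \cite[Chapter I]{Ro}, and other orders follow by interpolation.

\subsection{Direct integrals}
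A unitary representation $\rho$ of a connected semisimple group on a separable Hilbert space is a direct integral $\int\rho_z\,d\mu(z)$ of irreducible ones. Almost all components $\psi_z$ of a smooth vector $\psi$ are smooth, and the enveloping algebra acts componentwise. Its center acts by scalars on the smooth vectors of $\rho_z$. See \cite{Pe} and \cite[Chapters 1 and 14]{Wal}.

We may assume separability throughout. Indeed, any two vectors lie in a separable subrepresentation, and \eqref{eq:qual} passes to subrepresentations.

\section{A Hardy inequality for $SL(2,k)$}\label{sec:hardy}

\subsection{Notations and main result}
In this section $\rho$ is a unitary representation, with decay exponent $\gamma$, of a connected group with Lie algebra $\mathfrak{sl}(2,k)$. Using the spectral theorem for the abelian groups $\exp(kU)$ and $\exp(kV)$, define non-negative self-adjoint operators $D_\pm$ by
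\[
\begin{aligned}
D_+^2&=-U^2,& D_-^2&=-V^2&&\text{if }k=\RR,\\
D_+^2&=-U^2-(U')^2,\quad& D_-^2&=-V^2-(V')^2\quad&&\text{if }k=\CC.
\end{aligned}
\]
They satisfy
\begin{equation}\label{eq:scale}
\rho(a_t)D_\pm\rho(a_t)^{-1}=e^{\pm2t}D_\pm .
\end{equation}

\begin{theorem}\label{th:hardy}
If $0\le r<\gamma$, then for all $\alpha,\beta>0$
\[
\big\|(\beta+D_-)^{-r}(\alpha+D_+)^{-r}\big\|\le C_{r,\gamma}.
\]
\end{theorem}

\subsection{A scalar estimate}
Write $\partial=d/dt$. The next lemma is the usual exponential-weight argument for a linear equation. What matters is that its constant does not depend on the coefficients.

\begin{lemma}\label{le:ode}
Let $P$ be a monic complex polynomial of degree $N\ge1$, and let $0\le\sigma_0<\sigma_1$. If $c\in C^\infty(\RR)$ and $\int_0^\infty e^{\sigma_1t}|c(t)|\,dt<\infty$, then
\[
\sup_{t\ge0}e^{\sigma_0t}|c(t)|\le C_{N,\sigma_0,\sigma_1}
\Big(\sup_{0\le t\le1}|c(t)|+\sup_{t\ge0}e^{\sigma_1t}|P(\partial)c(t)|\Big).
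\]
\end{lemma}

\begin{proof}
Let $M$ be the quantity in parentheses, which we may assume finite. Put $\delta=(\sigma_1-\sigma_0)/(2N)$. The interval $[\sigma_0,\sigma_1]$ is not covered by $N$ open intervals of length $2\delta$. It therefore contains a point $\sigma$ such that all roots $\lambda_i$ of $Q(w)=P(w-\sigma)$ satisfy $|\operatorname{Re}\lambda_i|\ge\delta$. The function $y=e^{\sigma t}c$ satisfies $Q(\partial)y=e^{\sigma t}P(\partial)c$.

Each $\partial-\lambda_i$ is invertible on tempered distributions. Its inverse is convolution with $\pm e^{\lambda_it}$, restricted to the half-line on which this function decays, and so has norm at most $\delta^{-1}$ on $L^\infty$. Now $Q^{(j)}/(j!\,Q)$ is the $j$-th elementary symmetric function of the $(w-\lambda_i)^{-1}$. Hence $Q(\partial)^{-1}$ and all the operators $Q(\partial)^{-1}Q^{(j)}(\partial)$ are bounded on $L^\infty$ in terms of $N$ and $\delta$ only.

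Fix a smooth function $\chi$ that vanishes for $t\le0$ and equals $1$ for $t\ge1$. By hypothesis $\chi y$ is integrable, hence tempered. The transpose of the Leibniz formula gives
\[
Q(\partial)(\chi y)=\chi\,Q(\partial)y-\sum_{j=1}^N\frac{(-1)^j}{j!}\,Q^{(j)}(\partial)\big(\chi^{(j)}y\big).
\]
The functions $\chi\,Q(\partial)y$ and $\chi^{(j)}y$, $j\ge1$, are bounded by $CM$. Applying $Q(\partial)^{-1}$ gives $\norm{\chi y}_\infty\le CM$, which proves the lemma.
\end{proof}

\subsection{The Casimir equation}

\begin{lemma}\label{le:cas}
Let $0<r<\gamma$ and $n=\lfloor r\rfloor+1$. For smooth vectors $\psi,\xi$ and $t\ge0$,
\[
|\langle\rho(a_t)\psi,\xi\rangle|\le C_{r,\gamma}\,e^{-2rt}
\big(\norm{\psi}\norm{\xi}+\norm{D_+^n\psi}\norm{D_-^n\xi}\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the equation.} If $k=\RR$, put $(x,u,v)=(X,U,V)$, $d=1$ and $m=0$. If $k=\CC$, put $d=2$ and
\[
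x=\tfrac12(X-\ii X'),\qquad u=\tfrac12(U-\ii U'),\qquad v=\tfrac12(V-\ii V').
\]
In the latter case the circle $\exp(\RR X')$ commutes with $\rho(a_t)$ and $D_\pm$, and the projections onto its eigenspaces preserve smooth vectors. By Cauchy--Schwarz it suffices to treat vectors in one eigenspace. So we assume $X'\psi=\ii m\psi$, with $m\in\ZZ$.

In both cases $(x,u,v)$ is an $\mathfrak{sl}_2$-triple that spans an ideal of the complexified Lie algebra. Its Casimir element $\Omega=(x+1)^2+4vu$ is therefore central. From $xu=u(x+2)$ we get, by induction on $n$,
\begin{equation}\label{eq:alg}
\prod_{j=0}^{n-1}\big((x+2j+1)^2-\Omega\big)=(-4)^nv^nu^n .
\end{equation}
Decompose $\rho=\int\rho_z\,d\mu(z)$ into irreducibles. Let $\Omega_z\in\CC$ be the value of $\Omega$ in $\rho_z$, and set $c_z(t)=\langle\rho_z(a_t)\psi_z,\xi_z\rangle$. On $\rho_z(a_t)\psi_z$ the element $x$ acts as $(\partial+m)/d$. Also $u\rho_z(a_t)=e^{-2t}\rho_z(a_t)u$. Hence \eqref{eq:alg} gives, for almost every $z$,
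\begin{equation}\label{eq:ode}
P_z(\partial)c_z(t)=(-4d^2)^ne^{-2nt}\big\langle\rho_z(a_t)u^n\psi_z,\,(v^*)^n\xi_z\big\rangle .
\end{equation}
Here $v^*$ is the formal adjoint of $v$, and
\[
P_z(w)=\prod_{j=0}^{n-1}\big((w+m+d(2j+1))^2-d^2\Omega_z\big)
\]
is monic of degree $2n$.

\smallskip
\emph{Step 2: almost every component decays.} Fix $r<r_1<r_2<\min\{\gamma,n\}$. Multiplication by $f\in L^\infty(\mu)$ commutes with $\rho$, so $f\psi$ is smooth. By \eqref{eq:qual},
\[
\sup_{t\ge0}e^{2r_2t}\Big|\int f(z)c_z(t)\,d\mu(z)\Big|<\infty\qquad\text{for every }f\in L^\infty(\mu).
\]
The uniform boundedness principle gives $\int|c_z(t)|\,d\mu(z)=O(e^{-2r_2t})$. By Tonelli's theorem, $\int_0^\infty e^{2r_1t}|c_z(t)|\,dt<\infty$ for almost every $z$.

\smallskip
\emph{Step 3: the constant.} Apply Lemma \ref{le:ode} to \eqref{eq:ode} with $\sigma_0=2r$ and $\sigma_1=2r_1<2n$. Since $\rho_z$ is unitary, for almost every $z$ and all $t\ge0$ we obtain
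\begin{equation}\label{eq:comp}
|c_z(t)|\le C_{r,\gamma}\,e^{-2rt}\big(\norm{\psi_z}\norm{\xi_z}+\norm{u^n\psi_z}\norm{(v^*)^n\xi_z}\big),
\end{equation}
with a constant independent of $z$ and $m$. Integrate over $z$ and use Cauchy--Schwarz. Finally, $\norm{u^n\psi}\le\norm{D_+^n\psi}$ and $\norm{(v^*)^n\xi}\le\norm{D_-^n\xi}$ by the spectral theorem.
\end{proof}

\subsection{Proof of Theorem \ref{th:hardy}}
We may assume $r>0$. Fix $q$ with $r<q<\gamma$, and let $E_\pm(\lambda)$ be the spectral projection of $D_\pm$ for the interval $[0,\lambda]$. We claim that
\begin{equation}\label{eq:unc}
\norm{E_-(\nu)E_+(\lambda)}\le C\min\{1,(\lambda\nu)^q\},\qquad\lambda,\nu>0.
\end{equation}
The operators $e^{-D_\pm^2}$ are Gaussian averages of $\rho$ over $\exp(kU)$ and $\exp(kV)$. They preserve smooth vectors, because $\Ad$ grows polynomially on these groups. Apply Lemma \ref{le:cas}, with exponent $q$, to $e^{-D_+^2}\psi$ and $e^{-D_-^2}\xi$. The operators $D_\pm^ne^{-D_\pm^2}$ are bounded and smooth vectors are dense, so
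\[
\norm{E_-(1)\rho(a_t)E_+(1)}\le e^2\,\big\|e^{-D_-^2}\rho(a_t)e^{-D_+^2}\big\|\le Ce^{-2qt},\qquad t\ge0.
\]
By \eqref{eq:scale}, the left side equals $\norm{E_-(1)E_+(e^{-2t})}$, and $\norm{E_-(\nu)E_+(\lambda)}$ depends only on $\lambda\nu$. This proves \eqref{eq:unc} for $\lambda\nu\le1$. For $\lambda\nu\geq1$ it is trivial.

Letting one parameter in \eqref{eq:unc} tend to $0$ and then the other to $\infty$, we see that $E_\pm(0)=0$. So for each sign the projections $\Pi^\pm_j=E_\pm(2^{j+1})-E_\pm(2^j)$, $j\in\ZZ$, sum to the identity. Let $T=(\beta+D_-)^{-r}(\alpha+D_+)^{-r}$ and $\delta=\min\{r,q-r\}$. By \eqref{eq:unc},
\[
\norm{\Pi^-_lT\,\Pi^+_j}\le C\,2^{-(j+l)r}\min\{1,2^{(j+l)q}\}\le C\,2^{-\delta|j+l|}.
\]
Therefore
\[
|\langle T\psi,\xi\rangle|\le C\sum_{h\in\ZZ}2^{-\delta|h|}\sum_{j+l=h}\norm{\Pi^+_j\psi}\norm{\Pi^-_l\xi}\le C\norm{\psi}\norm{\xi},
\]
by Cauchy--Schwarz in the inner sum. \qed

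\begin{remark}\label{re:complex}
To compare our Sobolev orders with those of \cite{W}, we need the classical fact that $\gamma\le1$ when $k=\CC$ and $\rho\ne0$. Here is the reason. Suppose $1<r<\gamma$. Take a non-zero finite-dimensional $SU(2)$-invariant space of smooth vectors, and apply \eqref{eq:comp} to a basis of $X'$-eigenvectors. Then some $\rho_z$ has a non-zero matrix coefficient that is $O(e^{-2rt})$ on $SU(2)a_tSU(2)$. The Haar density is $\sinh^2(2t)$, so this coefficient is square integrable. But $SL(2,\CC)$ has no discrete series \cite[Theorem 12.20]{Kn}.
\end{remark}

\section{Exponential order-$2$ mixing}\label{sec:two}

\subsection{Main results}
Let $\cS$ be any strongly orthogonal system. The vectors below range over the Sobolev spaces indicated by their norms.

\begin{theorem}\label{th:main}
Let $0\le r_\theta<\gamma_\theta$ for $\theta\in\cS$, and put $p=\sum_\theta r_\theta$. Then for all $a\in A$,
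\[
|\langle\pi(a)\psi,\xi\rangle|\le C\prod_{\theta\in\cS}\theta(a)^{-r_\theta}\;
\norm{\psi}_{u(\cS),p}\,\norm{\xi}_{u^-(\cS),p}.
\]
The constant depends only on $G$ and the numbers $r_\theta,\gamma_\theta$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 6.1]{W}}]\label{cor:wang}
For all $a\in A^+$,
\[
|\langle\pi(a)\psi,\xi\rangle|\le C_\epsilon\,\eta_\epsilon(\cS,a)\,
\norm{\psi}_{u(\cS),p_\epsilon(\cS)}\,\norm{\xi}_{S(\cS),\zeta_\epsilon(\cS)}.
\]
\end{corollary}

\begin{remark}
\emph{Low regularity.} For $0<s\le p_\epsilon(\cS)$, take $r_\theta=(\gamma_\theta-\epsilon)s/p_\epsilon(\cS)$. Vectors of partial order $s$ then have decay $\eta_\epsilon(\cS,a)^{s/p_\epsilon(\cS)}$ on $A^+$. This improves \cite[Corollary 6.3]{W}.

\emph{Sharpness.} Neither Sobolev order in Theorem \ref{th:main} can be lowered. Take a smooth unit vector $\psi$, $a=\exp(t\sum_\theta X_\theta)$ and $\xi=\pi(a)\psi$, and let $t\to\infty$. The coefficient is $1$, the product is $e^{-2pt}$, and $\norm{\xi}_{u^-(\cS),s}=O(e^{2st})$. The argument for the other vector is symmetric.
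\end{remark}

\subsection{Proof of Theorem \ref{th:main}}
Let $D_{\pm,\theta}$ be the operators $D_\pm$ of $\pi|_{H_\theta}$, and put
\begin{equation}\label{eq:B}
B_\pm=\prod_{\theta\in\cS}(1+D_{\pm,\theta})^{-r_\theta}.
\end{equation}
Bounded functions of operators attached to different roots commute, since the groups $H_\theta$ do. Moreover $\pi(a)D_{+,\theta}\pi(a)^{-1}=\theta(a)D_{+,\theta}$. Hence
\[
B_-\pi(a)B_+=\prod_{\theta\in\cS}\Big[\theta(a)^{-r_\theta}(1+D_{-,\theta})^{-r_\theta}\big(\theta(a)^{-1}+D_{+,\theta}\big)^{-r_\theta}\Big]\,\pi(a).
\]
By Theorem \ref{th:hardy}, this operator has norm at most $C\prod_\theta\theta(a)^{-r_\theta}$. The spectral theorem for the abelian groups $u(\cS)$ and $u^-(\cS)$ gives
\[
\norm{B_+^{-1}\psi}\le C\norm{\psi}_{u(\cS),p},\qquad\norm{B_-^{-1}\xi}\le C\norm{\xi}_{u^-(\cS),p}.
\]
Since $\langle\pi(a)\psi,\xi\rangle=\langle B_-\pi(a)B_+(B_+^{-1}\psi),B_-^{-1}\xi\rangle$, the theorem follows. \qed

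\subsection{Proof of Corollary \ref{cor:wang} and Theorem \ref{th:intro}}
Take $r_\theta=\gamma_\theta-\epsilon$. We have $u^-(\cS)\subset S(\cS)$, and $p_\epsilon(\cS)\le\zeta_\epsilon(\cS)$ by Remark \ref{re:complex}. The corollary now follows from \eqref{eq:mono}.

For Theorem \ref{th:intro}, conjugate by a representative of the Weyl group so that $a\in A^+$. Apply Theorem \ref{th:main} to $a^m$ and the system $\cT=\{\theta\in\cS:\theta(a)>1\}$. The omitted roots contribute nothing to $\eta(a)$. Since $u(\cT)\subset H_{+,a}$ and $u^-(\cT)\subset H_{-,a}$, the first inequality follows from \eqref{eq:mono}. Only finitely many subgroups and Weyl elements occur, so the constant is uniform in $a$. The second inequality is the first with $\psi$ and $\xi$ exchanged. \qed

\section{Multiple fractional equations}\label{sec:frac}

For an element $Y$ of the Lie algebra put $|Y|=(-Y^2)^{1/2}$. Let $\Lambda=(\Lambda_\theta)_{\theta\in\cS}$ run over the families with $\Lambda_\theta=U_\theta$ if $k_\theta=\RR$, and $\Lambda_\theta\in\{U_\theta,U_\theta'\}$ if $k_\theta=\CC$.

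\begin{corollary}\label{cor:frac}
Let $0\le r_\theta<\gamma_\theta$, and let $\xi$ lie in the range of the operator $B_-$ of \eqref{eq:B}. Then there are vectors $\omega_\Lambda$ with
\[
\xi=\sum_\Lambda\Big(\prod_{\theta\in\cS}|\Lambda_\theta|^{r_\theta}\Big)\omega_\Lambda,
\qquad\norm{\omega_\Lambda}\le C\norm{B_-^{-1}\xi},
\]
and each summand belongs to $\mathcal H$.
\end{corollary}

\begin{proof}
Take adjoints in Theorem \ref{th:hardy} and multiply over $\theta$. This gives
\[
\Big\|\prod_\theta(\alpha+D_{+,\theta})^{-r_\theta}\xi\Big\|\le C\norm{B_-^{-1}\xi},\qquad\alpha>0.
\]
Let $\sigma_\xi$ be the spectral measure of $\xi$ for $u(\cS)$, a measure on $\prod_\theta k_\theta$. Letting $\alpha\to0$ gives $\int\prod_\theta|\chi_\theta|^{-2r_\theta}d\sigma_\xi(\chi)\le C\norm{B_-^{-1}\xi}^2$. Partition the spectrum according to which real coordinate of each complex $\chi_\theta$ is larger in absolute value. On the piece labeled $\Lambda$, the symbol of $|\Lambda_\theta|$ is at least $|\chi_\theta|/\sqrt2$. Define $\omega_\Lambda$ by dividing that piece of $\xi$ by the symbol of $\prod_\theta|\Lambda_\theta|^{r_\theta}$.
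\end{proof}

The proof uses only the commuting groups $H_\theta$. By \eqref{eq:mono}, applied in each factor, it contains \cite[Theorem 5.2(1)]{W}. We do not revisit the sharpness statement in part (3) of that theorem.

\begin{remark}
In a complex factor the sum over $\Lambda$ is needed once $r\ge\frac12$. Realize a unitary principal series of $SL(2,\CC)$, for which $\gamma=1$, on $L^2(\CC)$ with $\exp(\CC U)$ acting by translations. A function $\xi\in C_c^\infty(\CC)$ with non-zero integral is a smooth vector, and $\int|\hat\xi(\chi)|^2|\operatorname{Re}\chi|^{-2r}d\chi=\infty$ for $r\ge\frac12$. So $|U|^r\omega=\xi$ has no solution. The single-equation statement \cite[Theorem 5.2(2)]{W}, whose rank-one case is used there on the way to the mixing theorem, therefore needs a restriction in complex factors. Our proofs do not pass through it.
\end{remark}

\section{Higher order exponential mixing}\label{sec:higher}

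\subsection{Main result}
Let $G$ act on a manifold $\mathcal X$ preserving a probability measure $\varrho$. Let $\pi$ be the action on functions, with a strong spectral gap on $\mathcal H=L^2_0(\mathcal X)$. Write $\norm{f}_{P,C^s}$ for the uniform H\"older norm along the orbits of a subgroup $P$, and omit $P$ when $P=G$.

Let $\mathcal Z\subset G$ be an abelian subgroup whose elements factor as $z=s_zw_z$, where $z\mapsto s_z$ is a homomorphism into $A$ and $\norm{\Ad(w_z^{-1})}$ is bounded by a polynomial in $\norm{\log s_z}$. This includes $\mathcal Z=A$, and it is the form in which essentially semisimple subgroups are set up in \cite[\S2.2]{W}. Let $\cS$ be maximal and put $s=\sum_{\theta\in\cS}\gamma_\theta$, so that $s\le\zeta_\epsilon(\cS)$.

\begin{theorem}\label{th:higher}
For $n\ge2$, $f_1,\dots,f_n\in C_c^\infty(\mathcal X)$ and $z_1,\dots,z_n\in\mathcal Z$,
\[
\Big|\int\prod_{i=1}^n\pi(z_i)f_i\,d\varrho-\prod_{i=1}^n\int f_i\,d\varrho\Big|
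\le C_{n,\epsilon}\max_{i\ne j}\eta_\epsilon\big(\cS,s_{z_i}s_{z_j}^{-1}\big)^\kappa\prod_{i=1}^n\norm{f_i}_{C^s},
\]
where $\kappa=1/((n-1)|\cS|)$. If all $s_z$ lie in a one-parameter subgroup, one can take $\kappa=1$.
\end{theorem}
These are the main inequalities of \cite[Theorems 7.1 and 8.1]{W}. We do not treat the supplementary statements made there for functions of mean zero.

\subsection{Proof of Theorem \ref{th:higher}}
We follow Wang's two-block argument. H\"older norms are submultiplicative up to a constant, and
\begin{equation}\label{eq:hol}
\norm{\pi(g)f}_{P,C^s}\le C\max\big\{1,\norm{\Ad(g^{-1})|_{\Lie(P)}}\big\}^s\norm{f}_{C^s}.
\end{equation}
If $P$ is abelian and $p<s$, then also $\norm{f}_{P,p}\le C\norm{f}_{P,C^s}$, because the part of $f$ with frequency about $2^j$ has $L^2$ norm $O(2^{-js}\norm{f}_{P,C^s})$.

Normalize $\norm{f_i}_{C^s}=1$, and let $M$ be the maximum in the theorem. For a set $I$ of indices put $\mathfrak m(I)=\int\prod_{i\in I}\pi(z_i)f_i\,d\varrho$. By induction on $n$, it suffices to split $\{1,\dots,n\}$ into non-empty sets $I,J$ with
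\begin{equation}\label{eq:split}
|\mathfrak m(I\cup J)-\mathfrak m(I)\mathfrak m(J)|\le CM.
\end{equation}
Write $b_i=s_{z_i}$. After renumbering and translating, $z_2=e$ and $R=\norm{\log b_1}$ is the diameter of $\{\log b_i\}$. We may assume $R>0$, since otherwise $M=1$. We have $\pi(z_i)f_i=\pi(b_i)g_i$, where $g_i=\pi(w_{z_i})f_i$ has $C^s$ norm at most polynomial in $R$. Conjugating by a Weyl representative, we may also assume $b_1\in A^+$. Now choose a subsystem $\cT\subset\cS$ and a cut as follows.
\begin{itemize}
\item In general, let $\theta\in\cS$ give the smallest factor of $\eta_{\epsilon/2}(\cS,b_1)$, and put $\cT=\{\theta\}$. Order the numbers $\log\theta(b_i)$ and cut at the largest gap, which is at least $\log\theta(b_1)/(n-1)$.
\item In the one-parameter case, put $\cT=\cS$ and write $b_i=b_1^{t_i}$. Order the $t_i$ and cut at the largest gap, which is at least $1/(n-1)$.
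\end{itemize}
Let $I$ be the upper block and $J$ the lower one, and let $i_0\in I$ and $j_0\in J$ be adjacent to the cut. Put $b=b_{i_0}b_{j_0}^{-1}$. The product $\prod_{\theta\in\cT}\theta(b)^{-(\gamma_\theta-\epsilon/2)}$ is at most $\eta_{\epsilon/2}(\cS,b_1)^\kappa$ in the first case, and equals $\eta_{\epsilon/2}(\cS,b)$ in the second. By \eqref{eq:proper}, in both cases it is at most $e^{-c'R}M$, where $c'=c'(n,\epsilon)>0$.

Finally, $\mathfrak m(I\cup J)=\int(\pi(b)F_I)F_J\,d\varrho$, where
\[
F_I=\prod_{i\in I}\pi(b_ib_{i_0}^{-1})g_i,\qquad F_J=\prod_{j\in J}\pi(b_jb_{j_0}^{-1})g_j .
\]
For $\theta\in\cT$, $i\in I$ and $j\in J$ we have $\theta(b_ib_{i_0}^{-1})\ge1\ge\theta(b_jb_{j_0}^{-1})$. By \eqref{eq:hol}, the norms $\norm{F_I}_{u(\cT),C^s}$ and $\norm{F_J}_{u^-(\cT),C^s}$ are at most polynomial in $R$. Apply Theorem \ref{th:main}, with the system $\cT$ and $r_\theta=\gamma_\theta-\epsilon/2$, to the mean-zero parts of $F_I$ and $\overline{F_J}$. The factor $e^{-c'R}$ absorbs the polynomial, and \eqref{eq:split} follows. \qed

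\end{document}
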